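\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\tN}{\tilde N}
\newcommand{\Dom}{\mathsf{Dom}}
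\newcommand{\Ran}{\mathsf{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}
\title[The Optimal Propagation Speed]{The Optimal Propagation Speed for Groups Generated by First Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35F35, 47D06; Secondary: 35L50, 47A55}
\keywords{Finite propagation speed, first order systems, $C_0$ groups, smooth perturbations.}

\begin{abstract}
McIntosh and Morris proved that a group with bound $ce^{\omega|t|}$, generated by a first order system with symbol bound $\kappa$, propagates at speed at most $c\kappa$. We show that the optimal bound in $L^2$ is $(c+c^{-1}-1)\kappa$. It holds on every metric measure space, and it is attained by a $2\times2$ system on $\R^3$ with Hermitian symbol. For $c>1$ we also lower the bound in $L^p$ for all $1<p<\infty$.
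\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a first order system on a complete Riemannian manifold whose principal symbol has norm at most $\kappa|\xi|$. If $D$ is self-adjoint, then energy estimates show that the propagation speed $\kappa_D$ of the group $(e^{itD})_{t\in\R}$ is at most $\kappa$. See \cite{Chernoff}, and \cite{CM} for a refinement that depends on the direction.

McIntosh and Morris \cite{MM} dispensed with both smoothness and self-adjointness. They considered an operator $D$ in $L^p(\cV)$, where $\cV$ is a vector bundle over a metric measure space $M$, which satisfies the following for some $c\geq1$, $\omega\geq0$ and $\kappa>0$:
\begin{itemize}
\item[(H1)] $iD$ generates a $C_0$ group with $\|e^{itD}\|\leq ce^{\omega|t|}$ for all $t\in\R$;
\item[(H2)] multiplication by each $\eta\in\Lip(M)$ preserves $\Dom(D)$, and on this domain $\|[\eta,D]u\|_p\leq\kappa\|\eta\|_{\Lip}\|u\|_p$ and $[\eta,[\eta,D]]u=0$.
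\end{itemize}
Their main result \cite[Theorem 3.1]{MM} is that $\kappa_D\leq c\kappa$. One expects a propagation speed to be determined by the symbol, so it is natural to ask whether the factor $c$ can be removed. We show that it can be lowered but not removed, and we find the best factor when $p=2$.

\begin{theorem}\label{thm:sharp}
If an operator $D$ in $L^2(\cV)$ satisfies {\rm(H1)} and {\rm(H2)}, then
\[
\kappa_D\leq(c+c^{-1}-1)\kappa.
\]
Conversely, given $c\geq1$, $\omega>0$ and $\kappa>0$, there is an operator $D$ in $L^2(\R^3,\C^2)$ which satisfies {\rm(H1)} and {\rm(H2)} and for which equality holds. Its commutators $[iD,\eta]$ are multiplications by Hermitian matrices.
\end{theorem}

The speed predicted by the symbol is known to be correct under additional assumptions. Rauch \cite{Rauch} and M\'etivier \cite{Met} assume a sufficiently regular microlocal symmetriser. Simo Tekeu and Waurick \cite{SW} allow rough coefficients and memory terms, and assume a skew-adjoint spatial part and a coercive material law. In the other direction, waves can travel along a boundary faster than the characteristic speeds in certain weakly well-posed mixed problems, whose estimates lose derivatives. See Benoit \cite{Benoit}. In our example the fast waves travel along a line, although the system generates a group in $L^2$. We know of no earlier improvement of the bound $c\kappa$ under (H1) and (H2) alone.

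In Section~\ref{sec:main} we prove the upper bound, together with a version for $1<p<\infty$. We conjugate by exponential weights in the manner of Combes and Thomas \cite{CT}, and use an evolution group as in Latushkin and Montgomery-Smith \cite{LM}. The main point is a Liouville theorem for ergodic projections, which shows that the fastest waves come from almost invariant vectors.

The example occupies the rest of the paper. In Section~\ref{sec:model} we construct a system with infinitely many components. It is built from a Wiener--Hopf operator with a symbol of Fisher--Hartwig type (see \cite{BS}), and analysed by Kato's method of smooth perturbations \cite{Kato}. In Section~\ref{sec:R3} we reduce to two components by storing the others in zero modes of Dirac operators, of the kind found by Jackiw and Rebbi \cite{JR}.

\section{Notation}

As in \cite{MM}, $M$ is a metric space with a $\sigma$-finite Borel measure, and $\cV$ is a complex vector bundle over $M$ with a Hermitian metric. The bounded real Lipschitz functions on $M$ form the space $\Lip(M)$, and $\|\eta\|_{\Lip}$ is the Lipschitz constant of $\eta$. The \emph{propagation speed} $\kappa_D$ is the least $v\geq0$ such that $e^{itD}u$ is supported in $\{x\,;\,d(x,K)\leq v|t|\}$ whenever $t\in\R$ and $u$ is supported in $K\subset M$.

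We identify functions with the corresponding multiplication operators. The domain and range of $T$ are $\Dom(T)$ and $\Ran(T)$, and $T^{-*}=(T^{-1})^*$. Inner products are linear in the first variable, and $fg^*$ is the operator $u\mapsto(u,g)f$. The Fourier transform is $\hat f(\theta)=\int e^{-i\sigma\theta}f(\sigma)\,d\sigma$.

We use standard facts about $C_0$ groups from \cite{EN}. In particular, if $\|e^{tA}\|\leq ce^{\omega|t|}$ and $B$ is bounded, then
\begin{equation}\label{eq:phillips}
\|e^{t(A+B)}\|\leq ce^{(\omega+c\|B\|)|t|}.
\end{equation}

\section{The Main Result}\label{sec:main}

Set $\Gamma_2(c)=c+c^{-1}-1$. For $1<p<\infty$ with $p\neq2$, let $\Gamma_p(c)$ be the solution $\Gamma\in[1,c]$ of
\[
\Gamma^q+\Big(\frac{\Gamma-1}{2c}\Big)^q=c^q,\qquad q=\max\Big\{p,\frac p{p-1}\Big\}.
\]
In all cases $\Gamma_p(c)<c$ when $c>1$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. If an operator $D$ in $L^p(\cV)$ satisfies {\rm(H1)} and {\rm(H2)}, then $\kappa_D\leq\Gamma_p(c)\kappa$.
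\end{theorem}

\begin{remark}
The proof allows the fibres of $\cV$ to be infinite dimensional Hilbert spaces. We do not claim that $\Gamma_p(c)$ is optimal when $p\neq2$, and we obtain no improvement when $p=1$.
\end{remark}

We begin with the Liouville theorem.

\begin{lemma}\label{lem:liouville}
Let $F$ be an entire function whose values are invertible operators on a reflexive Banach space. Suppose that $\|F(z)^k\|\leq c$ whenever $k\in\Z$ and $k\re z\geq0$. If $F(1)x=x$, then $F(z)x=x$ for all $z\in\C$.
\end{lemma}

\begin{proof}
When $\pm\re z\geq0$, the mean ergodic theorem shows that $k^{-1}\sum_{j=1}^kF(z)^{\pm j}$ converges strongly to the projection $\Pi(z)$ onto the kernel of $I-F(z)$ along the closure of its range. In particular, the two limits agree on the imaginary axis.

Fix a functional $y$ and set $f(z)=\langle\Pi(z)x,y\rangle$. The means are bounded and holomorphic in their respective half-planes. By dominated convergence, $f$ is holomorphic in each open half-plane, and is there the Poisson integral of $f|_{i\R}$. Hence $f(z)=f(-\bar z)$, so $f$ is both holomorphic and antiholomorphic in $\re z>0$. Therefore $\Pi(z)x=\Pi(1)x=x$, and so $F(z)x=x$, for $\re z>0$. The result follows by analytic continuation.
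\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:main} and put $A=iD$. For $\|\eta\|_{\Lip}\leq1$, let $V_\eta$ be the bounded extension of $[A,\eta]$. By (H2), $A\eta^k=\eta^kA+k\eta^{k-1}V_\eta$ on $\Dom(A)$. Thus $e^{-z\eta}Ae^{z\eta}=A+zV_\eta$ for $z\in\C$, and
\[
T_\eta(z,t):=e^{t(A+zV_\eta)}=e^{-z\eta}e^{tA}e^{z\eta}.
\]
The norm of this operator does not depend on $\im z$. Let $v\geq0$ be the least number such that
\begin{equation}\label{eq:v}
\|T_\eta(z,t)\|\leq ce^{(\omega+v|\re z|)|t|}\qquad\text{for all such $\eta$ and all } z\in\C,\ t\in\R.
\end{equation}
By \eqref{eq:phillips}, $v\leq c\kappa$. Moreover $\kappa_D\leq v$. Indeed, suppose that $u$ is supported in $K$ and $R>v|t|$, and take $\eta=\min\{d(\cdot,K),R\}$. For $z>0$, the norm of $e^{tA}u$ on $\{d(\cdot,K)\geq R\}$ is at most $e^{-zR}\|T_\eta(-z,t)u\|_p$, which tends to zero as $z\to\infty$.

\begin{lemma}\label{lem:invariant}
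Suppose that $\beta:=v/\kappa>0$. There are $C_0$ groups $\cW_n$ on $L^p(\R/\Z,L^p(\cV))$, numbers $k_n>0$, and vectors with $\|f_n\|=1$ and $\|g_n\|\leq1$, such that, as $n\to\infty$,
\[
\|\cW_n(r)\|\leq c+o(1),\qquad \cW_n(r)f_n=f_n+o(1)
\]
uniformly for $|r|\leq k_n$, and such that, for both signs,
\[
\frac1{k_n}\int_0^{k_n}\cW_n(\pm r)g_n\,dr=\beta f_n+o(1).
\]
\end{lemma}

\begin{proof}
We first show that, for each integer $n\geq1$,
\[
\limsup_{z\to+\infty}\ \sup_{\eta,\pm}\|T_\eta(z,\pm n/z)\|\geq e^{vn}.
\]
Otherwise these norms are at most $e^{v'n}$ for all large $z$, where $0\leq v'<v$. The group law and \eqref{eq:v} then show that $e^{-v'z|t|}T_\eta(z,t)$ is bounded on $\re z\geq0$ for fixed $\eta$ and $t$. By the Phragm\'en--Lindel\"of principle it is bounded by $ce^{\omega|t|}$. As $\eta$ may be replaced by $-\eta$, this contradicts the minimality of $v$.

After passing to a subsequence, and replacing $D$ by $-D$ if necessary, we thus have $z_n\geq n^2$ and $\eta_n$ with $\|T_{\eta_n}(z_n,n/z_n)\|\geq e^{vn}/2$. Set $B_n=v-V_{\eta_n}$ and
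\[
U_n(z,t)=e^{t(A/z_n-zB_n)}=e^{-vzt}\,T_{\eta_n}(z_nz,t/z_n).
\]
These operators are bounded uniformly in $n$ when $(z,t)$ lies in a bounded set. Also $\|U_n(z,t)\|\leq ce^{\omega|t|/z_n}$ when $t\re z\geq0$, and $\|U_n(1,n)\|\geq1/2$.

Take an ultrapower of $L^p(\cV)$ along a free ultrafilter (see \cite{Heinrich}). It is uniformly convex, and hence reflexive. The operators $U_n(z,1)$ induce on it an entire function $F(z)$ satisfying the bounds in Lemma~\ref{lem:liouville}, with $\|F(1)^k\|\geq1/(2c)$ for all $k\geq1$. Thus $F(1)$ has spectral radius one, and has an approximate eigenvalue $e^{i\tau}$ with $\tau\in\R$. Unit vectors $x_n$ which nearly minimise $\|(U_n(1,1)-e^{i\tau})x_n\|$ define an eigenvector $x$. Lemma~\ref{lem:liouville}, applied to $e^{-i\tau}F$, gives $F(0)x=e^{i\tau}x$ and $F'(0)x=0$.

By Cauchy's formula, $F'(0)$ is induced by the operators $\partial_zU_n(0,1)$, which are given by Duhamel's formula. With $W_n(t)=e^{-i\tau t}e^{tA/z_n}$, we obtain along a subsequence
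\begin{equation}\label{eq:periodic}
W_n(1)x_n-x_n\to0,\qquad\int_0^1W_n(-s)B_nW_n(s)x_n\,ds\to0.
\end{equation}
It follows that the same integral over $[j,j+1]$ tends to zero for each $j\in\Z$.

Define $(\cW_n(r)f)(t)=W_n(r)f(t-r)$, and let $f_n$ be the periodic function equal to $W_n(t)x_n$ on $[0,1)$. Its norm is bounded above and below, so we may rescale $x_n$ to make $\|f_n\|=1$. By \eqref{eq:periodic}, $f_n(t)=W_n(t)x_n+o(1)$ locally uniformly on $\R$. Hence $\cW_n(r)f_n=f_n+o(1)$ locally uniformly in $r$. Furthermore, for fixed $k$ and $0\leq t<1$,
\[
\frac1k\int_0^k(\cW_n(\pm r)B_nf_n)(t)\,dr=\frac1kW_n(t)\int_IW_n(-s)B_nW_n(s)x_n\,ds+o(1),
\]
where $I$ is an interval of length $k$. The right side is $O(1/k)+o(1)$. It remains to take $g_n=\kappa^{-1}V_{\eta_n}f_n$ and to let $k_n\to\infty$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove that $\beta\leq\Gamma_p(c)$, and we may assume that $1<\beta\leq c$.

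Let $p=2$. If $\|S\|$ and $\|S^{-1}\|$ are at most $c'$, then the polar decomposition gives $\|S+S^{-*}\|\leq c'+1/c'$. Put $h_n=f_n+g_n$. Both averages in Lemma~\ref{lem:invariant} send $h_n$ to $(1+\beta)f_n+o(1)$, so $\|h_n\|$ is bounded below. Averaging $\re((\cW_n(r)+\cW_n(-r)^*)h_n,h_n)$ over $[0,k_n]$ gives
\[
2(1+\beta)\re(f_n,h_n)\leq(c+c^{-1})\|h_n\|^2+o(1).
\]
Since $\|h_n\|^2\leq2+2\re(f_n,g_n)=2\re(f_n,h_n)$, we conclude that $1+\beta\leq c+c^{-1}$.

For general $p$, we can choose $r_n\in[0,k_n]$ so that $u_n=\cW_n(r_n)g_n$ satisfies $\|u_n+\beta f_n\|\geq2\beta-o(1)$. We also have $\|u_n\|\leq c+o(1)$ and
\[
\|u_n-\beta f_n\|=\|\cW_n(r_n)(g_n-\beta f_n)\|+o(1)\geq(\beta-1)/c-o(1).
\]
Clarkson's inequalities, which hold for Hilbert space fibres, imply that $\|\frac{u+w}2\|^q+\|\frac{u-w}2\|^q\leq\max\{\|u\|,\|w\|\}^q$. Hence $\beta^q+(\frac{\beta-1}{2c})^q\leq c^q$.
\end{proof}

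\section{A System with Infinitely Many Components}\label{sec:model}

In this section $c>1$ and $\Gamma=\Gamma_2(c)$. Define $a>0$ by $\Gamma=\cosh2a$, so that $c+c^{-1}=2\cosh^2a$. We construct the coefficients of a system $\partial_tu=P\partial_xu+Au$.

\begin{proposition}\label{prop:model}
For each $\epsilon_0>0$ there are a separable Hilbert space $\cK$, a bounded self-adjoint operator $P$, and a $C_0$ group generator $A$ in $\cK$ with these properties:
\begin{enumerate}
\item $\|P\|\leq1+\epsilon_0$, and $\|e^{t(A+i\xi P)}\|\leq c+\epsilon_0$ for all $t,\xi\in\R$;
\item $\|(\Gamma-P-A)\varphi\|\leq\epsilon_0$ for some unit vector $\varphi\in\Dom(A)$;
\item $\cK$ is an orthogonal sum of closed subspaces $\cK_j$ which reduce $P$ and are contained in $\Dom(A)\cap\Dom(A^*)$.
\end{enumerate}
\end{proposition}

Property (2) will force the speed to be nearly $\Gamma$, and (3) will allow us to reduce the number of components.

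The idea is as follows. The components are indexed by $\sigma\in\R$. At frequency $\xi$, the operator $A$ is very large for $\sigma>s$ and negligible for $\sigma<s$, where $s=s(\xi)$. The effective symbol is therefore a compression of $P$ to a half-line. This compression is not orthogonal, and it has the eigenvalue $\Gamma$, with an eigenvector located near $s$. Auxiliary components supply the damping needed for stability. The fast mode can be damped only very weakly, so we must arrange that its eigenvector vanishes at $s$.

We need two lemmas. The first is a form of Kato's theorem on smooth perturbations \cite{Kato}.

\begin{lemma}\label{lem:kato}
Let $L$ be self-adjoint, and let $\Lambda$ and $\Delta$ be bounded. Suppose that $\|\Lambda(z-L)^{-1}\Lambda^*\|\leq C$ for $\im z>0$, and that $|(\Delta x,y)|\leq\delta\|\Lambda x\|\|\Lambda y\|$ with $C\delta\leq1/2$. Then $\|e^{it(L+\Delta)}-e^{itL}\|\leq4C\delta$ for all $t\in\R$.
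\end{lemma}

\begin{proof}
The resolvent bound also holds for $\im z<0$, so we may take $t>0$. By Plancherel's theorem, $f\mapsto\int_{-\infty}^t\Lambda e^{i(t-t')L}\Lambda^*f(t')\,dt'$ has norm at most $C$ in $L^2(dt)$. Adding its adjoint gives $\int\|\Lambda e^{itL}x\|^2dt\leq2C\|x\|^2$. Write $\Delta=\Lambda^*\Delta'\Lambda$ with $\|\Delta'\|\leq\delta$. Duhamel's formula then gives $\int_0^t\|\Lambda e^{it'(L+\Delta)}x\|^2dt'\leq8C\|x\|^2$. A second application, with the Cauchy--Schwarz inequality, gives the result.
\end{proof}

\begin{lemma}\label{lem:biorth}
Let $0\leq\sw\leq I$ be an injective operator on a Hilbert space, and let $\cD$ be a subspace of $\Ran(\sw)$ which is dense for the norm $\|\sw^{-1}\cdot\|$. Let $(g_j)$ and $(h_j)$ be biorthogonal sequences in $\Ran(\sw)$. For $0<\delta<1$ there is $\Omega=I+\sw\Delta\sw$, with $\|\Delta\|\leq\delta$, such that $\Omega g_j$ and $\Omega^{-*}h_j$ belong to $\cD$ for all $j$.
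\end{lemma}

\begin{proof}
Suppose that $g_i,h_i\in\cD$ for $i<j$. Choose $g'\in\cD$, close to $g_j$ in the norm $\|\sw^{-1}\cdot\|$, with $(g'-g_j,h_i)=0$ for $i\leq j$. Apply $I+(g'-g_j)h_j^*$ to the first sequence, and its inverse adjoint $I-h_j(g'-g_j)^*$ to the second. This replaces $g_j$ by $g'$, and fixes $g_i$ for $i<j$ and $h_i$ for $i\leq j$. Now treat $h_j$ in the same way, and continue. Each operator used has the form $I+\sw\Delta'\sw$ with $\|\Delta'\|$ as small as we wish, so their product can be made to converge to a suitable $\Omega$.
\end{proof}

The rest of this section is the proof of Proposition~\ref{prop:model}. There are four parameters $\epsilon,\alpha,n,\delta$, chosen in this order, with $n$ large and the others small. We write $o(1)$ for a quantity whose norm, for fixed $\epsilon$, tends to zero when first $\delta\to0$, then $n\to\infty$, and then $\alpha\to0$. All estimates are uniform in $\xi$ and $t$. Constants depend only on $c$ and on any parameters shown as subscripts.

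\step{Step 1. The symbol.}
Let $\cE=L^2(\R,\C^2)$, with variable $\sigma$. Bounded matrix functions of the dual variable $\theta$ act on $\cE$ as Fourier multipliers. Set
\[
d_\pm=1\pm i\theta,\quad\Theta=\frac{d_-}{d_+},\quad\chi=|d_\pm|^{-\alpha},\quad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad Y(\Theta)=\begin{bmatrix}0&\bar\Theta\\ \Theta&0\end{bmatrix}.
\]
The operator $X=a\chi Y(\Theta)$ is self-adjoint and anticommutes with $J$. Hence $V_0=Je^{2X}=e^{-X}Je^X$ is an involution.

Let $E=1_{\sigma<0}$ and $E^\perp=I-E$, and define unit vectors
\[
\rho_-=(\sqrt2e^\sigma1_{\sigma<0},\,0),\qquad\rho_+=(0,\,\sqrt2e^{-\sigma}1_{\sigma>0}).
\]
Since $\Theta=2d_+^{-1}-1$, and $d_+^{-1}$ is convolution with $e^{-\sigma}1_{\sigma>0}$, we have $Y\rho_\pm=\rho_\mp$ and $E^\perp YE=\rho_+\rho_-^*$. Also $\chi\rho_\pm=\rho_\pm+o(1)$. Finally $E^\perp\chi E=o(1)$, because $\chi=d_\pm^{-\alpha}+O(\alpha)$ and $d_-^{-\alpha}$ preserves $E\cE$. Therefore
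\begin{equation}\label{eq:X}
X\rho_\pm=a\rho_\mp+o(1),\qquad E^\perp XE=a\rho_+\rho_-^*+o(1).
\end{equation}

We now perturb $V_0$ to obtain an exact eigenvector which vanishes at $0$. Define the $\C^2$-valued functions
\begin{gather*}
\mathsf r(\zeta)=(1,\,i(1-\zeta)),\qquad\mathsf b(\zeta)=(Je^{2a\zeta Y(-1)}-\Gamma)\mathsf r(\zeta),\\
\mathsf x=\mathsf r(d_-^{-\alpha}),\qquad\mathsf y=\Theta^{1+\alpha}\mathsf b(d_+^{-\alpha}).
\end{gather*}
For $0\leq\zeta\leq1$, the vectors $\mathsf r(\zeta)$ and $\mathsf b(\zeta)$ are linearly independent. Indeed, $\mathsf b(1)=(0,\sinh2a)$. For $\zeta<1$, the vector $\mathsf r(\zeta)$ is not a multiple of a real vector, whereas $Je^{2a\zeta Y(-1)}$ is a real matrix with eigenvalues $\pm1$. Thus $|\det(\mathsf x,\mathsf y)|$ is bounded below, uniformly in $\theta$ and in small $\alpha$.

The expression $\Theta\mathsf b(\chi)-(\Gamma-V_0)\mathsf r(\chi)$ is continuous in $(\chi,\Theta)$, and vanishes if $\chi=1$ or $\Theta=-1$. Since $\min\{1-\chi,|1+\Theta|\}=o(1)$ uniformly in $\theta$, it follows that $\mathsf y=(\Gamma-V_0)\mathsf x+o(1)$. Let $V(\theta)$ be the matrix which interchanges $\mathsf x$ and $\Gamma\mathsf x-\mathsf y$, and set $T=\frac12e^X(I+V_0V)$. These symbols are smooth, and
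\begin{equation}\label{eq:V}
V=V_0+o(1),\qquad T=e^X+o(1),\qquad TVT^{-1}=J.
\end{equation}

Put $B=\Gamma-V$ and $\mathsf j=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Define $r,l\in\cE$ by $\hat r=d_-^{-1-\alpha}\mathsf x$ and $\hat l=\mathsf j\,\overline{B\hat r}$. Since $B^{\mathsf T}\mathsf jB=(\det B)\mathsf j=(\Gamma^2-1)\mathsf j$, we have
\[
B\hat r=d_+^{-1-\alpha}\mathsf b(d_+^{-\alpha}),\qquad B^*\hat l=(\Gamma^2-1)\mathsf j\,\overline{\hat r}.
\]
Let $\rho=l/\|l\|$, and rescale $r$ so that $(r,\rho)=1$. Both $r$ and $\rho$ then equal $\rho_-+o(1)$. By the Paley--Wiener theorem, $r,\rho\in E\cE$ and $Br,B^*\rho\in E^\perp\cE$. The Fourier transforms of these four functions are $O_\alpha(|d_+|^{-1-\alpha})$, as is each of their derivatives. So the functions decrease rapidly, are H\"older continuous of order $\alpha$, and vanish at $0$. In particular,
\begin{equation}\label{eq:holder}
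|f(\sigma)|\leq C_\alpha|\sigma|^\alpha\qquad\text{for } f\in\{r,\rho,Br,B^*\rho\}.
\end{equation}

\step{Step 2. Separating the fast mode.}
Let $Q=I-\rho\rho^*$. Let $X_-$ and $X_+$ be the compressions of $X$ to $E\cE\ominus\C\rho$ and $E^\perp\cE\ominus\C\rho_+$, extended by zero, and set
\[
X_1=a(\rho\rho_+^*+\rho_+\rho^*)+X_+,\qquad S_0=I-(r-\rho)\rho^*,\qquad S=e^{X_-}S_0.
\]
By \eqref{eq:X}, $X=X_-+X_1+o(1)$. The operators $X_-$ and $X_1$ commute, and each anticommutes with $J$ up to $o(1)$. Since $S_0=I+o(1)$, we obtain $SVS^{-1}=Je^{2X_1}+o(1)$. We also have the exact relations $S-I=E(S-I)E$ and $Sr=S^*\rho=\rho$. They give $SVS^{-1}\rho=\Gamma\rho-Br$ and $(SVS^{-1})^*\rho=\Gamma\rho-B^*\rho$. With $W=E^\perp J(e^{2X_1}-I)E^\perp$, it follows that
\begin{equation}\label{eq:SVS}
SVS^{-1}-(\Gamma\rho\rho^*+QJQ)=W-(Br)\rho^*-\rho(B^*\rho)^*+Q\,o(1)\,Q.
\end{equation}

Let $\cN$ be the norm closure of the set of bounded operators on $\cE$ which, together with their adjoints, map $L^2$ boundedly into $L^\infty$. This is a $C^*$-algebra, stable under multiplication by bounded matrix functions of $\sigma$. It contains the compact operators and the continuous Fourier multipliers which vanish at infinity. Hence it contains $X_\pm$, $X_1$, $W$ and $S^{\pm1}-I$. If $F\in\cN$, then $\|gF\|\to0$ whenever $|g|\leq1$ and $\|g\|_2\to0$.

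\step{Step 3. Definition of $A$ and $P$.}
Fix an even integer $k>1/\alpha$. Define $N$, and a function $\gamma$ on $(0,\infty)$, by
\[
N(\sigma)=\exp\big(n(\sigma+\sigma^{k+1})\big),\qquad n_s=n(1+s^k),\qquad\gamma(N(s))=n_s^{-1-\alpha}.
\]
Since $(\sigma^{k+1}-s^{k+1})/(\sigma-s)\geq s^k/2$, we have
\begin{equation}\label{eq:N}
|\log N(\sigma)-\log N(s)|\geq\tfrac12n_s|\sigma-s|.
\end{equation}
In particular, $\gamma(\xi')/\gamma(\xi)=1+o(1)$ when $\log(\xi'/\xi)$ stays bounded. Also
\[
\int_0^\infty\gamma(\nu)\,\frac{d\nu}\nu\leq(k+1)\int_\R n_s^{-\alpha}\,ds=o(1).
\]

We use three measures on $\R$. Let $\varpi$ be the sum of a unit mass at $0$ and the measure $\gamma(|\nu|)\,d\nu/|\nu|$. Let $\mu_1(dq)$ be the semicircle probability law on $[-1-7\epsilon,1+7\epsilon]$, and let $\mu_2(dh)=dh/(\pi(1+h^2))$. Set
\[
\cC_1=L^2(\varpi\otimes\mu_1),\qquad\cC_2=L^2(\mu_2),\qquad\cC=\C e\oplus\cC_1\oplus\cC_2,\qquad\cK=\cE\otimes\cC,
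\]
where $\|e\|=1$. The variables $\nu,q,h$ act by multiplication on their own summands, and by zero on the others. Let $\phi_j\in\cC_j$ be the constant function $\sqrt\epsilon$, and define
\begin{gather*}
\mathsf P=q+e\phi_1^*+\phi_1e^*,\qquad\sh=h+e\phi_2^*+\phi_2e^*,\\
P_0=V\otimes ee^*+I\otimes\mathsf P,\qquad H=N\otimes\sh+I\otimes\nu.
\end{gather*}
Here $H$ is self-adjoint, being a direct integral over $\sigma$ of self-adjoint operators.

Let $\Pi$ be the orthogonal projection of $\cC$ onto the span of $e$ and the functions in $\cC_1$ that depend only on $q$. It commutes with $\mathsf P$. Put
\[
\bT=T\otimes\Pi+I\otimes(I-\Pi),\qquad P=\bT P_0\bT^{-1}=J\otimes ee^*+I\otimes\mathsf P.
\]
Then $P$ is self-adjoint and $\|P\|\leq1+O(\sqrt\epsilon)$. With respect to the three summands of $\cK$, we have $\bT=T\oplus(T_2\otimes I_{L^2(\mu_1)})\oplus I$ for an operator $T_2$ on $\cE\otimes L^2(\varpi)$.

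Choose an orthonormal basis $(f_j)$ of $\cE$ consisting of eigenvectors of $J$ with $\hat f_j\in C_c^\infty$. Choose an orthonormal basis $(\psi_i)_{i\geq0}$ of $L^2(\varpi)$ with $\psi_0$ constant. Apply Lemma~\ref{lem:biorth}, with $\sw=(1+|\sigma|)^{-2k}$ and with $\cD$ the compactly supported functions of $\sigma$ or of $(\sigma,\nu)$, to the biorthogonal systems
\[
(T^{-1}f_j,\ T^*f_j)\qquad\text{and}\qquad(T_2^{-1}(f_j\otimes\psi_i),\ T_2^*(f_j\otimes\psi_i)).
\]
Call the resulting operators $\Omega_1$ and $\Omega_2$, and define
\[
\Omega=\Omega_1\oplus(\Omega_2\otimes I)\oplus I,\qquad A=i\,\bT\Omega^{-1}H\Omega\bT^{-1}.
\]

To prove (3), take the subspaces $f_j\otimes\Ran(\Pi)$, the subspaces $f_j\otimes\psi_i\otimes L^2(\mu_1)$ with $i\geq1$, and the subspaces of $\cE\otimes\cC_2$ given by the unit squares of the $(\sigma,h)$-plane. They reduce $P$, and both $\Omega\bT^{-1}$ and $\Omega^{-*}\bT^*$ map them into $\Dom(H)$.

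To prove (2), note that $\sh$ is injective on $\C e\oplus\cC_2$, because $1/h\notin\cC_2$. So there is a vector $e'$ in that space, depending only on $\epsilon$, with $\|i\sh e'-e\|\leq\epsilon$. Let $x=r\otimes e+N^{-1}Br\otimes e'$. Since $Nr$ and $N^{-1}Br$ are $o(1)$, both $iHx$ and $(\Gamma-\Omega P_0\Omega^{-1})x$ equal $Br\otimes e+O(\sqrt\epsilon)+o(1)$. We take $\varphi$ to be the normalisation of $\bT\Omega^{-1}x$.

\step{Step 4. A self-adjoint comparison operator.}
It remains to bound the groups. We may assume that $\xi\geq0$. Indeed, the unitary operator which fixes $e$, reflects $\nu$, and acts on $\cC_2$ by $x(h)\mapsto-x(-h)$ changes the sign of $H$. It commutes with $P_0$ and $\bT$, and it preserves the form $\Omega_j=I+\sw\Delta\sw$, which is all that we use about $\Omega$ below.

For $\xi>0$ we have
\[
A+i\xi P=i\xi\,\bT\Omega^{-1}L\Omega\bT^{-1},\qquad L=\Omega P_0\Omega^{-1}+H/\xi.
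\]
Define $s$ by $N(s)=\xi$, and write $\tN=N/\xi$ and $\gamma=\gamma(\xi)$. \emph{From now on, all objects from Steps 1 and 2 are translated by $s$.} Thus $E=1_{\sigma<s}$, while $X$, $V$ and $T$ are unchanged. Let $g=\min\{\tN,\tN^{-1}\}^{1/2}$. By \eqref{eq:N}, $g\leq e^{-n_s|\sigma-s|/4}$. For the four functions $f$ in \eqref{eq:holder}, and for the translate $F$ of any fixed element of $\cN$, we therefore have
\begin{equation}\label{eq:small}
\|gf\|^2\leq C_\alpha n_s^{-1-2\alpha}=o(1)\gamma,\qquad\|gF\|=o(1).
\end{equation}

Define
\[
L_0=(\Gamma\rho\rho^*+QJQ)\otimes ee^*+I\otimes\mathsf P+H/\xi-\rho(\tN\rho)^*\otimes e\phi_2^*-(\tN\rho)\rho^*\otimes\phi_2e^*.
\]
This operator is self-adjoint. The last two terms cancel the coupling of $\rho\otimes e$ to $\cE\otimes\cC_2$. Thus $\rho\otimes(\C e\oplus\cC_1)$ reduces $L_0$, and so does $E^\perp\cE\otimes\cC$.

For $x=(x_0,x_1,x_2)\in\cK$, write $\bar x_j=\int x_j\,d\mu_j$, so that $\bar x_1\in\cE\otimes L^2(\varpi)$ and $x_0,\bar x_2\in\cE$. With $\mathsf n=\min\{1+\tN,\gamma^{-2}\}$, define the bounded operator
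\[
\Lambda x=(\mathsf n^{1/2}Qx_0,\ \gamma^{1/2}x_0,\ Q\bar x_1,\ \gamma^{1/2}\bar x_1,\ gE\bar x_2).
\]
We claim that
\begin{equation}\label{eq:smooth}
\|\Lambda(z-L_0)^{-1}\Lambda^*\|\leq C_\epsilon\qquad\text{for }\im z>0.
\end{equation}

Let $G(z)=\int(z-q)^{-1}d\mu_1(q)$, so that $|G|\leq2$, and set
\[
\Sigma(z)=\epsilon\int G(z-\nu/\xi)\,d\varpi(\nu),\qquad Z(\sigma)=z-\Sigma(z)-\frac{\epsilon\tN^2}{z+i\tN}.
\]
Then $|\Sigma|\leq3\epsilon$. We first show that, for some $c_\epsilon>0$ and all $f\in\Dom(N)$,
\begin{equation}\label{eq:coercive}
|z-\Sigma-\Gamma|\geq c_\epsilon\gamma,\qquad|((Z-J)f,f)|\geq c_\epsilon\|(1+\tN)^{1/2}f\|^2.
\end{equation}
The first bound is clear if $|z-\Gamma|\geq4\epsilon$. Otherwise $-\im G(z-\nu/\xi)$, which is always positive, is bounded below on the set $|\nu/\xi-\Gamma|\leq1/2$. This set has $\varpi$-measure comparable to $\gamma$, so $-\im\Sigma\geq c_\epsilon\gamma$.

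For the second bound, if $|\re z|\leq1+6\epsilon$, then
\[
\im Z\geq\im z-\epsilon\im G(z)\geq c_\epsilon(1+|z|).
\]
If $\pm\re z\geq1+6\epsilon$, then the inequality $|\re Z-\re z|\leq3\epsilon+\epsilon|\re z|$ gives
\[
\pm(\re Z-J)+\im Z\geq c_\epsilon(1+|z|).
\]
In either case the left side is at least $\im Z$, and $\im Z\geq\epsilon\tN/4$ wherever $\tN\geq|z|$. This proves \eqref{eq:coercive}.

Now suppose that $(z-L_0)x=\Lambda^*y$, where $y=(y_1,\dots,y_5)$ has norm one. Since $\int(z-\tN h)^{-1}d\mu_2=(z+i\tN)^{-1}$, the equations for $x_1$ and $x_2$ give
\begin{equation}\label{eq:baths}
\begin{aligned}
\bar x_1&=G(z-\nu/\xi)\,(Qy_3+\gamma^{1/2}y_4+\sqrt\epsilon\,x_0),\\
\bar x_2&=(z+i\tN)^{-1}(\tN^{1/2}Ey_5+\sqrt\epsilon\,\tN Qx_0).
\end{aligned}
\end{equation}
The remaining equation is
\[
(z-\Gamma\rho\rho^*-QJQ)x_0-\sqrt\epsilon\int\bar x_1\,d\varpi-\sqrt\epsilon\,Q\tN\bar x_2=Q\mathsf n^{1/2}y_1+\gamma^{1/2}y_2.
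\]
As $x\in\Dom(H)$, we have $\tN\bar x_2\in\cE$, and hence $Qx_0\in\Dom(N)$. Substituting \eqref{eq:baths}, and using $|z+i\tN|\geq\tN$, we find that
\[
(z-\Sigma-\Gamma)\rho\rho^*x_0+Q(Z-J)Qx_0=u,
\]
where $|(u,f)|\leq C(\|(1+\tN)^{1/2}Qf\|+\gamma^{1/2}\|f\|)$. Pairing with $\rho$ and with $Qx_0$, we deduce from \eqref{eq:coercive} that
\[
\gamma^{1/2}|(x_0,\rho)|+\|(1+\tN)^{1/2}Qx_0\|\leq C_\epsilon.
\]
Together with \eqref{eq:baths}, this gives $\|\Lambda x\|\leq C_\epsilon$, which is \eqref{eq:smooth}.

\step{Step 5. The perturbation.}
Let $\Pi_0$, $\Pi_1$ and $\Pi_2$ be the projections of $\cC$ onto the part $\nu=0$ of $\cC_1$, the part $\nu\neq0$ of $\cC_1$, and $\cC_2$. Set
\[
\bS=S\otimes(ee^*+\Pi_0)+S_0\otimes\Pi_1+I\otimes\Pi_2.
\]
This operator preserves $\Dom(H)$, since $S-I=E(S-I)E$. With $\phi'=\Pi_1\phi_1$, we have $\bS L\bS^{-1}-L_0=\Delta_1+\Delta_2+\Delta_3+\Delta_4$, where
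\begin{align*}
\Delta_1&=(SVS^{-1}-\Gamma\rho\rho^*-QJQ)\otimes ee^*,\\
\Delta_2&=(e^{X_-}-I)\otimes e\phi'^*+(e^{-X_-}-I)\otimes\phi'e^*,\\
\Delta_3&=(S-Q)\tN\otimes e\phi_2^*+\tN(S^{-1}-Q)\otimes\phi_2e^*,\\
\Delta_4&=\bS(\Omega P_0\Omega^{-1}-P_0)\bS^{-1}.
\end{align*}
We check that $|(\Delta_jx,y)|\leq o(1)\|\Lambda x\|\|\Lambda y\|$ for each $j$.

For $\Delta_1$, use \eqref{eq:SVS}. On $\sigma>s$ we have $\mathsf n^{-1/2}\leq g+\gamma$. By \eqref{eq:small}, $\mathsf n^{-1/2}W$ is $o(1)$, while $\mathsf n^{-1/2}Br$ and $\mathsf n^{-1/2}B^*\rho$ are $o(1)\gamma^{1/2}$. This suffices, because $W=QWQ$ and $Q$ fixes $Br$ and $B^*\rho$.

For $\Delta_2$, use $X_-=QX_-Q$ and $\varpi(\R\setminus\{0\})=o(1)$.

For $\Delta_3$, note that the operators
\[
S^{-1}-Q=r\rho^*+(S^{-1}-I)Q,\qquad S^*-Q=\rho\rho^*+(S^*-I)Q
\]
take values in $E\cE$, where $\tN=g^2$. By \eqref{eq:small}, after multiplication by $g$ each of them sends $f$ to a vector of norm $o(1)(\gamma^{1/2}\|f\|+\|Qf\|)$.

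Finally, $\Omega$ commutes with $q$, so $(\Delta_4x,y)$ is a form of norm $O(\delta)$ in $(x_0,\bar x_1)$ and $(y_0,\bar y_1)$. Recall that $S^{-1}\rho=S_0^{-1}\rho=r$ and $S^*\rho=S_0^*\rho=\rho$, and that $\Omega_j^{\pm1}-I=\sw\,O(\delta)\,\sw$. If either argument is restricted to the range of $\rho\rho^*$, then the norm of the form is therefore at most
\[
C\delta(\|\sw r\|+\|\sw Br\|+\|\sw\rho\|+\|\sw B^*\rho\|)\leq C_\alpha\delta(1+|s|)^{-2k}\leq C_\alpha n^2\delta\gamma.
\]
This gives the bound for $\Delta_4$.

Lemma~\ref{lem:kato} now shows that $\bS e^{itL}\bS^{-1}=e^{itL_0}+o(1)$. Since $\Pi=ee^*+\Pi_0+o(1)$, we also have $\bT\Omega^{-1}\bS^{-1}=e^{X_1\otimes(ee^*+\Pi_0)}+o(1)$. Writing $U=e^{itL_0}$, we conclude that for all $t\in\R$,
\begin{equation}\label{eq:reduction}
e^{(t/\xi)(A+i\xi P)}=e^{X_1\otimes(ee^*+\Pi_0)}\,U\,e^{-X_1\otimes(ee^*+\Pi_0)}+o(1).
\end{equation}
In particular, these groups are uniformly bounded.

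\step{Step 6. The value of the bound.}
Assume first that $|t|\geq\epsilon$. We examine $U$ on the two reducing subspaces from Step 4.

On $E^\perp\cE\otimes\cC$, the operator $L_0$ is a direct integral over $\sigma>s$. The function
\[
((z-\sh)^{-1}e,e)=\frac{z+i}{z^2+iz-\epsilon}\qquad(\im z>0)
\]
has both poles in the lower half-plane. So it is bounded, and $(e^{it\sh}e,e)$ decays exponentially. In each fibre, apply Lemma~\ref{lem:kato} to $\tN\sh+q+\nu/\xi$, with $x\mapsto(\tN^{1/2}x_0,\bar x_1)$ in place of $\Lambda$. This gives
\[
U=e^{it(\tN\sh+q+\nu/\xi)}+O_\epsilon(\tN^{-1/2})
\]
when $\tN$ is large, and the same estimate is trivial otherwise. Let $F_1,F_2$ be translates of fixed elements of $\cN$, with ranges in $E^\perp\cE$. By \eqref{eq:small},
\begin{equation}\label{eq:high}
\begin{gathered}
U(F_1\otimes\Pi_0)=F_1\otimes e^{itq}\Pi_0+o(1),\\
(F_2\otimes ee^*)^*\,U\,(F_1\otimes ee^*)=o(1).
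\end{gathered}
\end{equation}

On $\rho\otimes(\C e\oplus\cC_1)$, let $\mu$ be the spectral measure of $\rho\otimes e$. For a unit vector $\psi\in\Ran(\Pi_0)$, Duhamel's formula gives
\[
\|U(\rho\otimes\psi)-\rho\otimes e^{itq}\psi\|^2=\int\Big|\int_0^t(e^{it'(q-\lambda)}\psi,\phi_1)\,dt'\Big|^2d\mu(\lambda).
\]
For $\lambda\geq(1+\Gamma)/2$, evaluating the inner integral shows that it is $O(\sqrt\epsilon)$. For $\lambda<(1+\Gamma)/2$, the measure $\mu$ has density $O(1)$, because its Cauchy transform is $(z-\Sigma-\Gamma)^{-1}$ and $|\Sigma|\leq3\epsilon$. Since $\mu_1$ has density at most one, Plancherel's theorem shows that this part also contributes $O(\epsilon)$.

It follows that $U(X_1\otimes\Pi_0)=X_1\otimes e^{itq}\Pi_0+O(\sqrt\epsilon)+o(1)$. Replacing $t$ by $-t$ and taking adjoints, we see that $X_1\otimes\Pi_0$ commutes with $U$ up to the same error. Now identify $\cE$ with $\cE\otimes e$, and $X_1$ with $X_1\otimes ee^*$. The right side of \eqref{eq:reduction} is then $R+O(\sqrt\epsilon)+o(1)$, where $R=e^{X_1}Ue^{-X_1}$.

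Let $\beta=(U\rho,\rho)$. By \eqref{eq:high},
\[
\tfrac12(R+R^{-*})=\cosh X_1\,U\cosh X_1-\sinh X_1\,U\sinh X_1=\mathcal R+o(1),
\]
where
\[
\mathcal R=\cosh X_1\,U\cosh X_1-\beta\sinh^2a\ \rho_+\rho_+^*.
\]
Also by \eqref{eq:high}, $X_1U^{\pm1}\rho_+$ and $(U\rho_+,\rho_+)$ are $o(1)$. Up to $o(1)$, the pairs $(\rho_+,U^*\rho_+)$ and $(\rho_+,U\rho_+)$ are therefore orthonormal, $\mathcal R$ maps the span of the first to the span of the second with matrix
\[
\begin{bmatrix}-\beta\sinh^2a&\cosh a\\ \cosh a&0\end{bmatrix},
\]
and $\mathcal R^*$ maps the second span to the first. For $|\beta|\leq1$, the norm of this matrix is largest at $\beta=-1$, when its eigenvalues are $\cosh^2a$ and $-1$. On the orthogonal complement of the first span the rank one term vanishes, so $\mathcal R$ has norm at most $\|\cosh X_1\|^2=\cosh^2a$ there. Hence
\[
\|R\|+\|R\|^{-1}\leq\|R+R^{-*}\|\leq2\cosh^2a+o(1)=c+c^{-1}+o(1),
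\]
and so $\|R\|\leq c+o(1)$.

We have proved that $\|e^{t(A+i\xi P)}\|\leq c+O(\sqrt\epsilon)+o(1)$ when $|t\xi|\geq\epsilon$. If $|t\xi|<\epsilon$ and $t\neq0$, put $\xi'=\epsilon/|t|$. By \eqref{eq:reduction}, \eqref{eq:phillips} and Duhamel's formula, $e^{t(A+i\xi P)}=e^{t(A+i\xi'P)}+O(\epsilon)$. This completes the proof of Proposition~\ref{prop:model}.\qed

\section{Optimality on $\R^3$}\label{sec:R3}

Take $\cK$, $P$ and $A$ from Proposition~\ref{prop:model}, and let $0<\delta<1$ be a new small parameter. By the closed graph theorem, $A$ and $A^*$ are bounded on each $\cK_j$. Let $m$ act on $\cK_j$ as a constant $m_j>0$, and put $\ell=(2m)^{-1/2}$. Then $m$ commutes with $P$. If the $m_j$ are large enough, then $\ell$, $A\ell$ and $A^*\ell$ are everywhere defined and have norm at most $\delta$.

In $\cH=L^2(\R_+,\cK)^2$, with variable $y$, consider the Dirac operator
\[
\sd u=(\partial_yu_2-mu_2,\ \partial_yu_1+mu_1).
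\]
Its domain consists of those $u$ whose $\cK_j$-components lie in $W^{1,2}$ and for which $\sd u\in\cH$. Boundary values are taken componentwise, and we write $\st u=u_1(0)$. The restriction $\sd_0$ defined by $u_2(0)=0$ is skew-adjoint. Its kernel is the range of the isometry $\iota f=(\ell^{-1}e^{-my}f,0)$. We decompose $u\in\cH$ as $\iota u^0+u^\perp$, where $u^0=\iota^*u$.

Let $\tilde A$ be the restriction of $\sd$ defined by the boundary condition
\begin{equation}\label{eq:bc}
u_1(0)=\ell^{-1}\varphi,\qquad u_2(0)=-\ell A\varphi\qquad\text{for some }\varphi\in\Dom(A).
\end{equation}

\begin{lemma}\label{lem:dirac}
If $\delta$ is small enough, then for every $\xi\in\R$ the operator $\tilde A+i\xi P$ generates a $C_0$ group on $\cH$, and $\|e^{t(\tilde A+i\xi P)}\|\leq(c+2\epsilon_0)e^{\epsilon_0|t|}$.
\end{lemma}

\begin{proof}
The map $(u_1,u_2)\mapsto(u_1,-u_2)$ changes the sign of $\sd$, and that of $A$ in \eqref{eq:bc}. So it suffices to treat $t\geq0$. Constants may depend on $c$ and $\epsilon_0$.

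For $\re\lambda>0$, set $\zeta=\lambda-i\xi P$ and $\mathsf k=(\zeta^2+m^2)^{1/2}$, with $\re\mathsf k>0$. By the spectral theorem, we may treat $P$ and $m$ as scalars in calculations that do not involve $A$. The square integrable solution of $\sd u=\zeta u$ with $u_2(0)=-b$ is
\[
e^{-\mathsf ky}\big((\mathsf k+m)\zeta^{-1}b,\,-b\big)=\iota\,\zeta^{-1}\ell^{-1}b+\cP b,\qquad\cP b\perp\Ran(\iota).
\]
Here $\st\cP=(\mathsf k-m)/\zeta$, and $|\st\cP|^2=|\mathsf k-m|/|\mathsf k+m|\leq1$. Integration by parts gives
\[
\re\lambda\,\|\cP b\|^2=\re(\st\cP b,b)\leq\|b\|^2,\qquad\cP^*h=\st(\zeta^*+\sd_0)^{-1}h^\perp.
\]
In the scalar case, the spectral theorem for $\sd_0$ expresses $\cP^*h$ as a Cauchy integral $\int\tilde h(\tau)(\bar\zeta+i\tau)^{-1}d\varrho(\tau)$, where $\int|\tilde h|^2d\varrho\leq\|h\|^2$ and $\|\cP\|^2=\int|\bar\zeta+i\tau|^{-2}d\varrho$. The bound on $\cP$ thus implies that $d\varrho\leq d\tau/\pi$. Consequently $\cP^*h$ has $L^2$ norm at most $C\|h\|$ on each vertical line. By symmetry, so does $\st(\zeta-\sd_0)^{-1}h^\perp$. Put $R=(\zeta-A)^{-1}$. When $\re\lambda\geq\epsilon_0$, we have $\|R\|\leq C$, and Plancherel's theorem gives the same $L^2$ bound for $Rh^0$ and $R^*h^0$.

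Let $\re\lambda\geq\epsilon_0$. With $b=-u_2(0)$ and $\psi=\st u^\perp$, the vector in \eqref{eq:bc} is $\varphi=u^0+\ell\psi$. Hence $(\zeta-\tilde A)u=g$ is equivalent to the system
\begin{align*}
u^0&=R(g^0+A\ell\psi),& u^\perp&=(\zeta-\sd_0)^{-1}g^\perp+\cP b,\\
b&=\ell A(u^0+\ell\psi),& \psi&=\st(\zeta-\sd_0)^{-1}g^\perp+\st\cP b.
\end{align*}
Since $\ell A\subset(A^*\ell)^*$ has norm at most $\delta$, a Neumann series solves this system uniquely for small $\delta$. The solution satisfies
\[
\|b\|+\|A\ell\psi\|\leq C\delta\big(\|Rg^0\|+\|\st(\zeta-\sd_0)^{-1}g^\perp\|\big).
\]

Let $A_0$ act as $A$ on $\Ran(\iota)$ and as $\sd_0$ on its complement. The group generated by $A_0+i\xi P$ is bounded by $c+\epsilon_0$. By the preceding bounds, the function
\[
\Phi(\lambda)=\big(((\zeta-\tilde A)^{-1}-(\zeta-A_0)^{-1})g,h\big)=(A\ell\psi,R^*h^0)+(b,\cP^*h)
\]
belongs to the Hardy space $H^1(\re\lambda>\epsilon_0)$, with norm at most $C\delta\|g\|\|h\|$. Cauchy's formula for $\Phi^{(j-1)}$ now gives
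\[
\|(\lambda-\tilde A-i\xi P)^{-j}\|\leq(c+\epsilon_0+C\delta)(\lambda-\epsilon_0)^{-j}\qquad(\lambda>\epsilon_0,\ j\geq1).
\]
In a reflexive space these bounds imply that the domain is dense. The result follows from the Hille--Yosida theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The inequality is Theorem~\ref{thm:main} with $p=2$. When $c=1$, equality holds for $D=-i\kappa\partial_x$, so let $c>1$.

By Lemma~\ref{lem:dirac}, the Fourier multipliers $e^{t(\tilde A+i\xi P)}$ form a $C_0$ group on $L^2(\R,\cH)$ with bound $(c+2\epsilon_0)e^{\epsilon_0|t|}$. Its generator $iD$ equals $\tilde A+P\partial_x$ on the core $W^{1,2}(\R,\cH)\cap L^2(\R,\Dom(\tilde A))$.

We may replace $\cK$ by $\cK\otimes L^2(0,1)$ from the outset. Given an arc $\mathcal I$ of the unit circle, the spectral theorem then allows us to take $\cK=L^2(\mathcal I)$, with $P$ and $m$ multiplication operators. The map $(x,y,\vartheta)\mapsto(x,\epsilon_0ye^{i\vartheta})$, together with the square root of its Jacobian, identifies $L^2(\R,\cH)$ with the space of $\C^2$-valued $L^2$ functions on a wedge in $\R\times\C=\R^3$.

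Suppose that $\eta\in C_c^\infty(\R^3)$ depends only on $x$ near the axis $y=0$. For each $x$, it multiplies the boundary values in \eqref{eq:bc} by a scalar. So it preserves the core, and hence $\Dom(D)$, and
\[
[iD,\eta]u=(\partial_x\eta)Pu+(\partial_y\eta)(u_2,u_1).
\]
Every $\eta\in\Lip(\R^3)$ is a limit of such functions, with the functions and their gradients converging boundedly and almost everywhere. Since $D$ is closed, the same conclusions hold for all $\eta\in\Lip(\R^3)$. The commutator is multiplication by a Hermitian matrix, and $|\partial_y\eta|\leq\epsilon_0\|\eta\|_{\Lip}$. Thus (H2) holds with constant $1+2\epsilon_0$.

We next bound $\kappa_D$ from below. For $t>0$ and $g,h\in\cH$, the function $\xi\mapsto(e^{t(\tilde A+i\xi P)}g,h)$ is the Fourier transform of a distribution supported in $[-\kappa_Dt,\kappa_Dt]$. The Paley--Wiener theorem and the Phragm\'en--Lindel\"of principle give $\|e^{t(\tilde A+P)}\|\leq(c+2\epsilon_0)e^{(\epsilon_0+\kappa_D)t}$. Therefore
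\begin{equation}\label{eq:lower}
(\Gamma-\epsilon_0-\kappa_D)\|u\|\leq(c+2\epsilon_0)\|(\Gamma-P-\tilde A)u\|\qquad\forall u\in\Dom(\tilde A).
\end{equation}
With $\varphi$ from Proposition~\ref{prop:model}, take $u=\iota\varphi-(0,e^{-my}\ell A\varphi)$. It satisfies \eqref{eq:bc}, and $\tilde Au=\iota A\varphi$. Moreover $\|u\|\geq1$ and $\|u-\iota\varphi\|=\|\ell^2A\varphi\|\leq\delta^2$. For small $\delta$, \eqref{eq:lower} gives
\[
\kappa_D\geq\Gamma_2(c)-\epsilon_0-2\epsilon_0(c+2\epsilon_0).
\]

To obtain equality, choose $c_j>1$ and $\epsilon_j>0$ with $c_j\to c$ and $c_j+2\epsilon_j\leq c$. Partition the circle into arcs $\mathcal I_j$, and let $D_j$ be the operator constructed from $c_j$, $\epsilon_j$ and $\mathcal I_j$. Multiplying $D_j$ by a positive constant scales its growth exponent, its commutator bound and its speed by the same factor. Dilating its wedge scales only the last two. We can therefore arrange that each $D_j$ satisfies (H1) and (H2) with the given $c$, $\omega$ and $\kappa$, and that $\liminf_j\kappa_{D_j}\geq\Gamma_2(c)\kappa$. The direct sum $D=\bigoplus_jD_j$ in $L^2(\R^3,\C^2)$ satisfies the same hypotheses, and $\kappa_D\geq\sup_j\kappa_{D_j}$. Hence $\kappa_D=(c+c^{-1}-1)\kappa$.
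\end{proof}

\begin{remark}
The example has measurable coefficients, an unbounded potential, and a transmission condition on a line. It is therefore consistent with the results of \cite{Met,Rauch}. The assumption $\omega>0$ comes only from Lemma~\ref{lem:dirac}. If infinite dimensional fibres are allowed, then the argument for \eqref{eq:lower}, applied to $A+P\partial_x$ in $L^2(\R,\cK)$, shows that the constant is also optimal for $M=\R$ and $\omega=0$.
\end{remark}

\end{document}
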